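\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\IN}{\mathbb{Z}}
\newcommand{\Expect}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\state}{{\sf X}}
\newcommand{\ystate}{{\sf Y}}
\newcommand{\bfX}{\boldsymbol{X}}
\newcommand{\bfY}{\boldsymbol{Y}}
\newcommand{\bfN}{\boldsymbol{N}}
\newcommand{\Sens}{\mathcal{S}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clJ}{\mathcal{J}}
\newcommand{\clW}{\mathcal{W}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\haK}{\widehat K}
\newcommand{\epsy}{\varepsilon}
\newcommand{\assume}[2]{\begin{equation*}
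\left.\parbox{.82\textwidth}{\raggedright #2}\quad\right\}
\tag*{\bf (#1)}\end{equation*}}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\begin{document}

\title{Topological Coupling and Wiener's Coding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A stationary process can be generated from independent noise in many ways.
We ask when the generating mechanism can be chosen so that it forgets its
initial condition, and we prove the following:
\begin{enumerate}
\item
A stationary process on a Polish space is a time-invariant, causal and
causally invertible function of an i.i.d.\ uniform sequence if and only if
its one-step conditional laws have no atoms and two copies with independent
pasts can be brought together by a co-adapted coupling. This characterizes
the processes that have the nonlinear Wold representation sought by Wiener
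in 1958.
\item
A Markov kernel on $\RL^\ell$ with a positive continuous density satisfies a
geometric drift condition if and only if it is generated by smooth random maps
that contract a proper metric on average. For any $q\in(0,1)$, the $q$th moment
Lyapunov exponent of these maps can be made arbitrarily negative. For $q=1$
this is false.
\item
There is a smooth chain in the plane, satisfying the conditions of Devraj,
Kontoyiannis and Meyn for geometric ergodicity in a weighted Sobolev space,
for which no co-adapted coupling succeeds. Every differentiable state space
model of this chain has a positive Lyapunov exponent, and Wiener's
representation does not exist.
\end{enumerate}
The proof of (i) is a category argument on the space of co-adapted joinings.

\bigskip
{\small\noindent
\textbf{Keywords:} Markov chain, innovations, co-adapted coupling,
one-sided Bernoulli shift, sensitivity process, Lyapunov exponent}

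\medskip
{\small\noindent
\textbf{2020 AMS Subject Classification:} 60G10, 60J05, 37A35, 37H15.}
\end{abstract}

\section{Introduction}

Let $P$ be a Markov transition kernel on $\RL^\ell$. A \emph{realization} of $P$
is a recursion,
\begin{equation}
X(t+1)=a(X(t),N(t+1)),\qquad t\ge0,
\label{e:model}
\end{equation}
in which $\bfN=\{N(t)\}$ is an i.i.d.\ sequence independent of $X(0)$, and
$a(x,N(1))$ has law $P(x,\cdot)$ for every $x$. Write $X^x(t)$ for the solution
started from $x$. We call the realization $C^1$ if $a$ is continuously
differentiable in $x$. The Jacobian matrix $\Sens(t)$ of $x\mapsto X^x(t)$ is
then known as the \emph{sensitivity process}, and the growth of its operator
norm is measured by the exponents,
\[
\Lambda_1:=\limsup_{t\to\infty}\frac1t\log\|\Sens(t)\|,\qquad
\bar\Lambda_q:=\limsup_{t\to\infty}\frac1t\log\Expect_x\|\Sens(t)\|^q .
\]
The realization gives a \emph{topological coupling} if solutions driven by the
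same noise approach each other.

Ergodicity is a property of $P$, whereas the exponents and the coupling belong
to the realization, and one kernel has many realizations. The subject of this
paper is what the law of a process says about the most stable way to generate it.

\subsection{Motivation and background}

Devraj, Kontoyiannis and Meyn \cite{DKM} showed, under four assumptions recalled
in Section~\ref{s:results}, that $P^tf-\pi(f)$ and its gradient decay
geometrically in a weighted supremum norm, where $\pi$ is the invariant law.
The gradient is an average of $\Sens(t)^{T}\nabla f(X(t))$. They asked how their
theorem is related to Lyapunov exponents, and whether their assumptions give a
topological coupling of any kind. For a prescribed realization this is too much
to expect, because the average may decay through cancellation. Uniformly ergodic
autoregressions whose natural recursion does not forget its initial state are
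given in \cite{DT}. The question that concerns the chain itself is whether
\emph{some} way of generating it forgets.

In this form the question is an old one, and it is not limited to Markov chains.
Let $\bfX=\{X(t):t\in\IN\}$ be stationary, and write
$X_{\le t}=(\ldots,X(t-1),X(t))$ for its past. Wiener \cite{Wiener} sought an
i.i.d.\ sequence $\bfN$, uniform on $[0,1]$, and Borel maps $f,g$ such that,
almost surely,
\begin{equation}
N(t)=f(X_{\le t}),\qquad X(t)=g(N_{\le t}),\qquad t\in\IN.
\label{e:wiener}
\end{equation}
We then say that $\bfX$ \emph{has Wiener innovations}. This is the nonlinear
counterpart of Wold's moving average representation. When the conditional
distribution function of $X(t)$ given its past is continuous, evaluating it at
$X(t)$ gives an i.i.d.\ uniform sequence. The difficulty is to recover $\bfX$:
the recursion that inverts this transformation may never forget its starting
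point, although another choice of $f$ might do so. Representations of the form
$X(t)=g(N_{\le t})$ are now a standing assumption in much of nonlinear time
series analysis \cite{Wu}.

\subsection{Overview of main results}

A coupling of two copies of a process is \emph{co-adapted} if each copy takes
its next step with the correct conditional law, given the past of both. Two
solutions of \eqref{e:model} driven by the same noise are coupled in this way.
A general co-adapted coupling is much easier to build, since the joint step may
be designed separately for each pair of pasts and each time.

\medskip\noindent
{\bf Main results.}
\begin{enumerate}
\item
Co-adapted couplings decide Wiener's problem. If two independent pasts can be
continued so that the copies are close most of the time, then a single
stationary code generates the process from i.i.d.\ noise. The code can be made
invertible exactly when the conditional laws have no atoms. The coupling
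condition is also necessary; see Theorem~\ref{t:wiener}. No Markov property,
density or continuity is assumed.
\item
A chain with a positive continuous one-step density and a geometric drift
condition has a $C^\infty$ realization that couples geometrically fast and
has $\bar\Lambda_q$ as negative as desired, for any given $q\in(0,1)$;
see Theorem~\ref{t:smooth}. The range of $q$ is sharp.
\item
The assumptions of \cite{DKM} ask for a density only after $t_0$ steps. They
imply that the $t_0$-skeleton has Wiener innovations. They do not imply that the
chain itself has any successful co-adapted coupling, or any realization with
$\Lambda_1\le0$; see Theorem~\ref{t:chaos}.
\end{enumerate}

\subsection{Prior research}

Rosenblatt \cite{Ros59,Ros60} showed that Wiener's encoder can fail to be
invertible, and that mixing chains with countably many states are causal
functions of i.i.d.\ sequences. Hanson \cite{Hanson} extended the latter result
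to real-valued chains under a minorization condition. One-sided codes onto
finite Markov chains are constructed in \cite{OW,Propp}. Triviality of the remote
past is necessary for \eqref{e:wiener} but not sufficient \cite{Kalikow,Ros09}.
If the code may change with time, the answer is given by Vershik's theory of
standard filtrations \cite{Vershik}, for which a coupling criterion appears in
\cite{ES}; the connection with Wiener's problem is discussed in \cite{Laurent}.
That theory does not produce a time-invariant code.

The closest result to Theorem~\ref{t:wiener} is due to Hoffman and Rudolph
\cite{HR}. They treat processes whose next step is always uniform on a fixed
finite number of values, and they characterize one-sided isomorphism to a
Bernoulli shift by a ``tree very weak Bernoulli'' property. Jong \cite{Jong}
allows any fixed finite probability vector. Our criterion is the analogue of
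theirs for arbitrary conditional laws. We also take from them the plan of
applying the category method of Burton and Rothstein \cite{BR} to one-sided
joinings. The approximation step is carried out here by a different
construction, in which a simulation is restarted at independent random times
read from remote binary digits of the input. To our knowledge, no necessary and
sufficient condition was previously known in the atomless case that Wiener
considered.

It is classical that contraction on average implies ergodicity \cite{BE,DF}.
In the other direction, a minorization gives coalescing but generally
discontinuous random maps \cite{MT,MG}, and Kendall \cite{Kendall} obtains
perfect simulation from geometric ergodicity after subsampling. Smooth
realizations, with no control of their stability, are constructed in
\cite{Quas,JKR}. Theorem~\ref{t:smooth} provides smoothness and contraction
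together. The contraction is of the two-point type, which is weaker than the
hypothesis on global Lipschitz constants in \cite{DF}.

Convergence in Wasserstein distance is studied in \cite{HM08}, and also in the
published version of \cite{DKM}. It provides a coupling of the two laws at each
fixed time. Theorem~\ref{t:chaos} shows that it may be impossible to achieve
such closeness one step at a time. The example combines random sine shears
\cite{Pie} with the negative-power drift functions for two-point motions used
in \cite{BS}.

\medskip
Section~\ref{s:results} contains the definitions and statements.
The category argument and the proofs of the theorems are in
Section~\ref{s:theory}. Technical lemmas are collected in the Appendix.

\section{Assumptions and Main Results}
\label{s:results}

\subsection{Couplings, densities and drift}

Let $\bfX$ be a stationary process in a Polish space $\state$, and let $d\le1$
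be a metric that induces its topology. Denote by $\mu$ the law of $X_{\le0}$.
The \emph{prediction kernel} $K(x,\cdot)$ is a Borel version of the law of $X(1)$
given $X_{\le0}=x$. We call $\bfX$ \emph{diffuse} if $K(x,\cdot)$ has no atoms
for $\mu$-a.e.\ $x$.

Given a filtration $\{\clF_t:t\ge s\}$, a process $\{X'(t):t\in\IN\}$ is a
\emph{copy of $\bfX$ from time $s$} if $X'_{\le s}$ has law $\mu$ and, for all
$t\ge s$, the past $X'_{\le t}$ is $\clF_t$-measurable and
\begin{equation}
\Prob\{X'(t+1)\in\cdot\mid\clF_t\}=K(X'_{\le t},\cdot).
\label{e:copy}
\end{equation}
Every copy has the same law as $\bfX$. A \emph{co-adapted coupling} is a pair
$(\bfX',\bfX'')$ of copies from time $0$, in a common filtration, with
$X'_{\le0}$ and $X''_{\le0}$ independent. Define,
\[
\Delta_n:=\inf\ \frac1n\sum_{t=1}^n\Expect\, d(X'(t),X''(t)),
\]
where the infimum is over all co-adapted couplings. Thus $\Delta_n$ is the value
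of a finite-horizon stochastic control problem.

We say that $\bfX$ \emph{has a driving noise} if, for an i.i.d.\ uniform sequence
$\bfN$ and some Borel map $g$, the process $\{g(N_{\le t})\}$ is a copy of $\bfX$
in the filtration of $\bfN$. Here \eqref{e:copy} says that the past of the noise
is no more useful for prediction than the past of the process. This is automatic
in \eqref{e:model} and in \eqref{e:wiener}.

For the model \eqref{e:model}, with $a$ continuous and $\bfN$ finite-dimensional,
the assumptions of \cite{DKM} are the following.
\assume{A1}{The realization is $C^1$, and $\nabla_xa(x,n)$ is bounded uniformly
in $(x,n)$.}
\assume{A2}{Some power $P^{t_0}(x,dy)$ has a Lebesgue density that is $C^1$ in
$(x,y)$.}
\assume{A3}{Some point $x_0$ has the property that, for each $x$ and each
neighborhood $O$ of $x_0$, $P^t(x,O)>0$ for all but finitely many $t$.}
\assume{A4}{$\log(Pe^V)-V\le-\delta W+b\,\mathbb{I}_C$, where $\delta>0$,
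$b<\infty$, $C$ is compact, and $V>0$, $W\ge1$ are $C^1$ functions with compact
sublevel sets.}
They imply $e^V$-uniform ergodicity \cite{KM,DKM}. In particular, $P^t(x,\cdot)$
converges in total variation to the unique invariant law $\pi$, for every $x$.

Smooth realizations will be constructed under two assumptions on $P$ alone.
The second follows from (A4), with $v=e^V$.
\assume{B1}{$P(x,dy)=p(x,y)\,dy$, where $p$ is continuous and strictly positive
on $\RL^\ell\times\RL^\ell$.}
\assume{B2}{$Pv\le\kappa v+b$, where $0<\kappa<1$, $0<b<\infty$, and $v\ge1$ is
continuous with compact sublevel sets.}

\subsection{Results}

\subsubsection{Wiener's problem}

\begin{theorem}
\label{t:wiener}
For a stationary process $\bfX$ in a Polish space, the following are equivalent:
\begin{enumerate}
\item $\inf_n\Delta_n=0$.
\item For some co-adapted coupling, $d(X'(t),X''(t))\to0$ in probability.
\item $\bfX$ has a driving noise.
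\end{enumerate}
Moreover, $\bfX$ has Wiener innovations if and only if it is diffuse and these
conditions hold.
\end{theorem}

Since (iii) does not involve $d$, neither do (i) and (ii). The theorem is deduced
from the next one, in which the noise is replaced by an arbitrary diffuse process.

\begin{theorem}
\label{t:iso}
Let $\bfX$ and $\bfY$ be stationary processes in Polish spaces.
\begin{enumerate}
\item If $\bfX$ satisfies $\inf_n\Delta_n=0$ and $\bfY$ is diffuse, then there is
a Borel map $g$ such that $X'(t)=g(Y_{\le t})$ is a copy of $\bfX$ in the
filtration of $\bfY$.
\item If both processes are diffuse and both satisfy $\inf_n\Delta_n=0$, then $g$
can be chosen so that $Y(t)=f(X'_{\le t})$ a.s., for some Borel map $f$.
\end{enumerate}
\end{theorem}

These are existence results. They give no rate at which $g$ forgets the remote
past, and the encoder $f$ may use the whole past even for a Markov chain. They
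also do not classify causal functions of i.i.d.\ sequences that violate
\eqref{e:copy}. The criterion can be checked by familiar methods:

\begin{corollary}
\label{t:cor}
A stationary Markov chain has a driving noise in each of the following cases, and
hence has Wiener innovations if it is diffuse.
\begin{enumerate}
\item It is the skeleton $\{X(mt)\}$, with $m\ge t_0$, of a chain satisfying
{\em (A1)--(A4)}. Such a skeleton is always diffuse.
\item It satisfies {\em (A1)--(A4)}, the functions $\nabla_xa(\cdot,n)$ have a
common modulus of continuity, and $\Lambda_1<0$ a.s.\ when $X(0)\sim\pi$.
\item For a complete separable metric $\rho$ on the state space and some
$\theta<1$, the associated $1$-Wasserstein distance satisfies
$\clW_\rho(P(x,\cdot),P(y,\cdot))\le\theta\rho(x,y)$ for all $x,y$.
\end{enumerate}
\end{corollary}

Doukhan and Truquet \cite{DT} ask whether a negative exponent gives a
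representation in terms of the original noise. Case (ii) gives one in terms of a
possibly different noise. Case (iii) needs no irreducibility. For example,
consider the two-dimensional Navier--Stokes equations driven by finitely many
white-in-time Fourier modes satisfying Assumption~1 of \cite{HM08}, with no
deterministic force. By Theorem~3.4 and Section~5 of that paper, the time-$T$
kernel satisfies the inequality in (iii) with $\theta=Ce^{-\gamma T}$. Its
finite-dimensional projections have densities \cite{MP}. So, at any viscosity,
the stationary solution sampled at a sufficiently long interval $T$ has Wiener
innovations.

\subsubsection{Contracting realizations}

With a positive one-step density we obtain a realization of the form
\eqref{e:model}, with smoothness and rates. A metric on $\RL^\ell$ is called
\emph{proper} if it induces the usual topology and its closed balls are compact.

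\begin{theorem}
\label{t:smooth}
Under {\em (B1)}, the following are equivalent:
\begin{enumerate}
\item {\em (B2)} holds for some function $v$.
\item There are a realization of $P$ with
$a\in C^\infty(\RL^\ell\times\RL^{\ell+1};\RL^\ell)$, a proper metric $\rho$, and
$\theta<1$, such that $\Expect\,\rho(a(0,N),0)<\infty$ and,
\[
\Expect\,\rho(a(x,N),a(y,N))\le\theta\rho(x,y),\qquad x,y\in\RL^\ell.
\]
\end{enumerate}
Given $v$ as in {\em (B2)}, $q\in(0,1)$ and $\epsy>0$, the realization can be
chosen so that in addition, for some $B<\infty$, $\varrho<1$ and all $x,y$ and
$t\ge1$,
\begin{equation}
\Expect_x\big[\|\Sens(t)\|^q\,v(X(t))\big]\le\epsy^t,\qquad
\Prob\{X^x(t)\ne X^y(t)\}\le B\varrho^t\,(v(x)+v(y)).
\label{e:rates}
\end{equation}
In particular, $\bar\Lambda_q\le\log\epsy$.
\end{theorem}

The maps constructed are not invertible, and their derivatives need not be
uniformly bounded. The restriction to $q<1$ cannot be removed:

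\begin{proposition}
\label{t:first}
For large $L$, the scalar chain $X(t+1)=\cos(LX(t))+N(t+1)$ with standard Gaussian
noise satisfies {\em (A1)--(A4)} and {\em (B1)}, and every $C^1$ realization of its
kernel satisfies $\int_0^1\Expect_x|\Sens(t)|\,dx\ge2^t$ for all $t\ge0$.
\end{proposition}

\subsubsection{A chain with no stable realization}

\begin{theorem}
\label{t:chaos}
There is a model \eqref{e:model} on $\RL^2$, with $a$ smooth, which satisfies
{\em (A1)--(A4)} with $t_0=10$ and has the following properties:
\begin{enumerate}
\item For some $b_0<\infty$, any two processes that are Markov with kernel $P$ in
a common filtration, and start from $x\ne x'$, satisfy,
\[
\Expect\,|X(t)-X'(t)|^{-1/4}\le2^{-t}|x-x'|^{-1/4}+2b_0,\qquad t\ge0.
\]
\item Every $C^1$ realization of $P$ satisfies
$\liminf_t t^{-1}\log\|\Sens(t)\|\ge\log16$ a.s., from every initial state.
\item The stationary chain is diffuse, but it has no driving noise and no Wiener
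innovations.
\end{enumerate}
\end{theorem}

The stationary chain stays in a compact disk, on which it is uniformly ergodic.
By Corollary~\ref{t:cor}, it does have Wiener innovations when it is observed
at every tenth step.

\section{Coupling Theory}
\label{s:theory}

\subsection{Tracking}

The definition of $\Delta_n$ involves independent pasts and a finite horizon.
Both restrictions can be removed at the cost of a factor of two.

Fix $n\ge1$ and a co-adapted coupling $(\bfX',\bfX'')$. Put
$\gamma_j=\Expect\,d(X'(j),X''(j))$ for $1\le j\le n$, and extend $\{\gamma_j\}$
periodically to all $j\ge1$. Let $R(t)=(R_0(t),R_1(t),R_2(t))$ be i.i.d.\ triples
with independent components, where $R_0(t)$ has law $\mu$ and the other two are
uniform on $[0,1]$.

\begin{lemma}
\label{t:track}
Let $A$ be a copy of $\bfX$ from time $s$ in a filtration $\{\clH_t\}$, and let
$\zeta$ be $\clH_s$-measurable with law $\mu$. Suppose that, for $t>s$, $R(t)$ is
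$\clH_t$-measurable and independent of $\clH_{t-1}\vee\sigma(A(t))$. Then there is
a copy $C$ from time $s$ in the same filtration, such that $C_{\le s}=\zeta$,
each $C(t)$ with $t>s$ is a Borel function of
$(\zeta,A_{\le t},R(s+1),\ldots,R(t))$, and,
\[
\Expect\,d(A(s+j),C(s+j))\le2\gamma_j,\qquad j\ge1.
\]
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $\haK_j(x',x'';\cdot)$ be the law of $(X'(j),X''(j))$ given
that the two pasts at time $j-1$ are $x',x''$. Its marginals are almost surely
$K(x',\cdot)$ and $K(x'',\cdot)$. On the Borel set where this fails, redefine it
as the product of these two measures. By Lemma~\ref{t:meas}(i) there is a Borel
map $\Psi_j$ such that, for \emph{all} $x',x''$, the pair
$(\xi,\Psi_j(x',x'',\xi,U))$ has law $\haK_j(x',x'';\cdot)$ whenever
$\xi\sim K(x',\cdot)$ and $U$ is an independent uniform variable.

Set $C_{\le s}=\zeta$ and proceed in blocks $(b,b+n]$, where $b=s,s+n,\ldots$\,.
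On each block start a new intermediate process $B$ with past
$B_{\le b}=R_0(b+1)$, and for $t=b+j$, $1\le j\le n$, define,
\[
B(t)=\Psi_j(A_{\le t-1},B_{\le t-1},A(t),R_1(t)),\quad
C(t)=\Psi_j(B_{\le t-1},C_{\le t-1},B(t),R_2(t)).
\]
Condition on $\clH_{t-1}\vee\sigma(R_0(t))$, which determines all three pasts.
Then $A(t)$ has law $K(A_{\le t-1},\cdot)$, so $(A(t),B(t))$ has law
$\haK_j(A_{\le t-1},B_{\le t-1};\cdot)$. Hence $B(t)$ has law
$K(B_{\le t-1},\cdot)$, and $(B(t),C(t))$ has law
$\haK_j(B_{\le t-1},C_{\le t-1};\cdot)$. It follows that $C$ is a copy, and in
particular that $C_{\le b}\sim\mu$.

The past $B_{\le b}$ is independent of $(A_{\le b},C_{\le b})$. Therefore each of
the pairs $(A,B)$ and $(B,C)$ has the same law on the block as $(\bfX',\bfX'')$
has on $(0,n]$. The triangle inequality gives the bound.
\end{proof}

\subsection{Coupling implies coding for general processes}

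Let $\bfY$ be a second stationary process, in a Polish space $\ystate$ with metric
$d_Y\le1$, and let $K_Y$ be its prediction kernel. Denote by $\clC$ the set of laws
$\lambda$ on $\state^{\IN}\times\ystate^{\IN}$ whose marginals are the laws of
$\bfX$ and $\bfY$, and under which, for every $t\in\IN$, the conditional laws of
$X(t+1)$ and of $Y(t+1)$ given $(X_{\le t},Y_{\le t})$ are $K(X_{\le t},\cdot)$ and
$K_Y(Y_{\le t},\cdot)$. Let $\clJ$ be the set of shift-invariant elements of
$\clC$. We call these the \emph{co-adapted joinings}. The product law is one of
them, and the definition is symmetric in $\bfX$ and $\bfY$.

\begin{lemma}
\label{t:compact}
In the weak topology, $\clC$ and $\clJ$ are convex, compact and metrizable, and the
shift maps $\clC$ to itself. For every Borel map $g$ with values in $\state$, the
function $\lambda\mapsto\Expect_\lambda d(X(0),g(Y_{\le0}))$ is continuous on $\clC$.
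\end{lemma}

\begin{proof}
The set of all laws with the two given marginals is compact and metrizable. On this
set, $\lambda\mapsto\Expect_\lambda[F(\bfX)G(\bfY)]$ is continuous for all bounded
Borel $F,G$. Indeed, $F$ and $G$ can be approximated in $L_1$ of the fixed marginals
by continuous functions with the same bounds, and the resulting error is uniform in
$\lambda$. The set $\clC$ is defined by the equations,
\[
\Expect_\lambda\big[\{f(X(t+1))-Kf(X_{\le t})\}\,F(X_{\le t})\,G(Y_{\le t})\big]=0,
\]
for bounded Borel $f,F,G$, together with the same equations with the processes
exchanged. These are linear and continuous in $\lambda$, and the family is invariant
under shifts. This proves the first sentence.

If $g$ takes finitely many values, then $d(X(0),g(Y_{\le0}))$ is a finite sum of
products $F(\bfX)G(\bfY)$. A general $g$ is a pointwise limit of such maps, and the
error is again uniform in $\lambda$.
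\end{proof}

For two laws $\lambda,\lambda'$ on $\state^{\IN}\times\ystate^{\IN}$, let
$\clW_r(\lambda,\lambda')$ be the $1$-Wasserstein distance between their marginals
on the times $1,\ldots,r$, for the metric obtained by summing $d+d_Y$ over these
times. It is nondecreasing in $r$. For stationary laws, convergence in every
$\clW_r$ implies weak convergence. The next proposition is the main step.

\begin{proposition}
\label{t:dense}
Suppose that $\bfX$ satisfies $\inf_n\Delta_n=0$ and that $\bfY$ is diffuse. For any
$\lambda\in\clJ$, $r\ge1$ and $\epsy>0$, there are $\lambda'\in\clJ$ and a Borel map
$g$ such that,
\[
\Expect_{\lambda'}d(X(0),g(Y_{\le0}))\le2\epsy,\qquad
\clW_r(\lambda,\lambda')\le(r+1)^2\epsy .
\]
\end{proposition}

The code $g$ simulates $\lambda$ using randomness extracted from $\bfY$, and restarts
the simulation at rare random times. Because of the restarts, its output does not have
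the law of $\bfX$. Lemma~\ref{t:track} supplies a true copy that stays close to it.

\begin{proof}
Choose $n$ and a co-adapted coupling with $n^{-1}\sum_{j=1}^n\gamma_j<\epsy$. The Abel
means of a periodic sequence converge to its average, so we can fix
$0<\delta<\min(\epsy,1)$ with,
\begin{equation}
\sum_{j\ge1}\delta(1-\delta)^{j-1}\gamma_j<\epsy.
\label{e:abel}
\end{equation}\noindent{\em Step 1: Extracting noise.}
Identify $\ystate$ with $[0,1]$ by a Borel isomorphism, only in order to define
$U(t)=K_Y(Y_{\le t-1},[0,Y(t)])$ and the quantile function $\Gamma(y,\cdot)$ of
$K_Y(y,\cdot)$. Since $\bfY$ is diffuse, $U(t)$ is uniform and independent of
$Y_{\le t-1}$. It is a function of $Y_{\le t}$, and,
\begin{equation}
Y(t)=\Gamma(Y_{\le t-1},U(t))\quad\text{a.s.}
\label{e:quantile}
\end{equation}
Let $k$ be an integer, to be chosen in Step~3. Form four numbers $U'(t)$, $Z(t)$,
$Z_0(t)$, $M(t)$ from the binary digits of $U(t)$, by giving the first $k$ digits to
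$U'(t)$ and dealing out the others in turn. The four are independent and uniform, they
are jointly independent of $Y_{\le t-1}$, and $|U'(t)-U(t)|\le2^{-k}$.

\medskip\noindent{\em Step 2: Simulating $\lambda$.}
Let $\haK(x,y;\cdot)$ be the prediction kernel of the joint process under $\lambda$.
Since $\lambda\in\clJ$, we can modify it on a null set so that its marginals are
$K(x,\cdot)$ and $K_Y(y,\cdot)$ for all pasts $x,y$. By Lemma~\ref{t:meas}(i) there
are Borel maps $H_0,H$ with the following properties, where $Z$ denotes an independent
uniform variable. The pair $(H_0(Y_{\le0},Z),Y_{\le0})$ has the law of the joint past
under $\lambda$. For all $x,y$, if $\xi\sim K_Y(y,\cdot)$ then $(H(x,y,\xi,Z),\xi)$ has
law $\haK(x,y;\cdot)$.

For each $s\in\IN$ define a process $(\tX^s,\tY^s)$ by
$\tY^s_{\le s}=Y_{\le s}$, $\tX^s_{\le s}=H_0(Y_{\le s},Z_0(s+1))$ and, for $t>s$,
\begin{equation}
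\tY^s(t)=\Gamma(\tY^s_{\le t-1},U'(t)),\qquad
\tX^s(t)=H(\tX^s_{\le t-1},\tY^s_{\le t-1},\tY^s(t),Z(t)).
\label{e:shadow}
\end{equation}
This process has law exactly $\lambda$, and it is independent of $\{M(u):u>s\}$.
For $t>s$, the past $\tX^s_{\le t}$ is a function of $Y_{\le t}$.

By \eqref{e:quantile} and \eqref{e:shadow}, $\tY^s(t)$ and $Y(t)$ are the values of one
Borel function, not depending on $k$, at $(Y_{\le s},U'(s+1),\ldots,U'(t))$ and at
$(Y_{\le s},U(s+1),\ldots,U(t))$. These vectors have the same law, and the first tends
to the second as $k\to\infty$. Lemma~\ref{t:meas}(ii) gives,
\begin{equation}
\lim_{k\to\infty}\Expect\,d_Y(\tY^s(t),Y(t))=0,\qquad s<t.
\label{e:close}
\end{equation}

\noindent{\em Step 3: The code.}
Let $\tau(t)=\max\{s<t:M(s+1)<\delta\}$ be the last restart before time $t$. The event
$\{\tau(t)=s\}$ depends only on $M(s+1),\ldots,M(t)$, and it has probability
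$\delta(1-\delta)^{t-s-1}$. Since the construction commutes with time shifts, there is
a Borel map $g$ with,
\[
\tX^{\tau(t)}(t)=g(Y_{\le t})\quad\text{a.s.},\qquad t\in\IN.
\]
Let $\tilde\lambda$ be the law of the process $\{(g(Y_{\le t}),Y(t))\}$.

The event $\{\tau(1)=s\}$ is independent of $(\tX^s,\tY^s)$, so
$(\tX^{\tau(1)},\tY^{\tau(1)})$ has law $\lambda$. Also,
$\tau(1)=\cdots=\tau(r)$ with probability at least $1-r\delta$. Hence, for every $J\ge1$,
\[
\clW_r(\lambda,\tilde\lambda)\le r^2\delta+r(1-\delta)^J
+\sum_{-J<s\le0}\ \sum_{t=1}^r\Expect\,d_Y(\tY^s(t),Y(t)).
\]
Choose first $J$ and then, using \eqref{e:close}, $k$ so large that,
\begin{equation}
\clW_r(\lambda,\tilde\lambda)\le(r^2+1)\epsy .
\label{e:tilde}
\end{equation}

\noindent{\em Step 4: A true copy that follows the code.}
Take $X_{\le0}\sim\mu$ and the sequence $\{R(t):t\ge1\}$ of Lemma~\ref{t:track},
independent of each other and of $\bfY$. For $t\ge0$ put,
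\[
\clF_t=\sigma(X_{\le0},Y_{\le t},R(1),\ldots,R(t)),\qquad
\clH_t=\clF_t\vee\sigma(M(t+1),Z_0(t+1)).
\]
Then $\clF_t\subset\clH_t\subset\clF_{t+1}$, and $(U'(t+1),Z(t+1))$ is independent of
$\clH_t$. So, by \eqref{e:shadow}, for each $s\ge0$ the process $\tX^s$ is a copy of
$\bfX$ from time $s$ in the filtration $\{\clH_t\}$. The hypothesis on $R$ in
Lemma~\ref{t:track} holds because $\tX^s$ is a function of $\bfY$.

We now define $X(1),X(2),\ldots$ recursively. Suppose that, for $0\le s\le t$, the past
$X_{\le s}$ is defined, is $\clF_s$-measurable and has law $\mu$. Let $C^s$ be the copy
given by Lemma~\ref{t:track} for $A=\tX^s$ and $\zeta=X_{\le s}$, and set,
\[
X(t+1)=C^s(t+1)\quad\text{on the event }E_s:=\{\max(\tau(t+1),0)=s\},\qquad0\le s\le t.
\]
This variable is $\clF_{t+1}$-measurable. The event $E_s$ belongs to $\clH_t$, and on it
$X_{\le t}=C^s_{\le t}$, because there has been no restart since time $s$. Hence the law
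of $X(t+1)$ given $\clH_t$ is $K(X_{\le t},\cdot)$. In particular $X_{\le t+1}\sim\mu$,
and the recursion continues.

By the tower property, the law of $X(t+1)$ given $\clF_t$ is also $K(X_{\le t},\cdot)$.
The law of $Y(t+1)$ given $\clF_t$ is $K_Y(Y_{\le t},\cdot)$, since the added variables
are independent of $\bfY$. At negative times the conditions defining $\clC$ hold because
$X_{\le0}$ is independent of $\bfY$. Therefore the law $\lambda_0$ of the pair
$(\bfX,\bfY)$ just constructed belongs to $\clC$.

The pair $(\tX^s,C^s)$ is determined by $\clF_s$ and $\{U'(u),Z(u),Z_0(u),R(u):u>s\}$.
It is therefore independent of the event $\{\tau(t)=s\}$. Lemma~\ref{t:track} and
\eqref{e:abel} give, for $t\ge1$,
\begin{align}
\Expect\,d(X(t),g(Y_{\le t}))
&\le\Prob\{\tau(t)<0\}+\sum_{s=0}^{t-1}\delta(1-\delta)^{t-s-1}\,
\Expect\,d(C^s(t),\tX^s(t))\notag\\
&\le(1-\delta)^t+2\epsy .
\label{e:error}
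\end{align}

\noindent{\em Step 5: Averaging.}
Let $\lambda_t\in\clC$ be the law of $\{(X(t+u),Y(t+u)):u\in\IN\}$, and let $\lambda'$ be
a limit point of $T^{-1}\sum_{t=1}^T\lambda_t$ as $T\to\infty$. It is shift-invariant,
so $\lambda'\in\clJ$ by Lemma~\ref{t:compact}. The same lemma and \eqref{e:error} give
$\Expect_{\lambda'}d(X(0),g(Y_{\le0}))\le2\epsy$. Under $\lambda'$, the process
$\{(g(Y_{\le t}),Y(t))\}$ has law $\tilde\lambda$, so
$\clW_r(\lambda',\tilde\lambda)\le2r\epsy$. Adding \eqref{e:tilde} completes the proof.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
For $\eta>0$, let $O_\eta$ be the set of $\lambda\in\clJ$ for which
$\Expect_\lambda d(X(0),g(Y_{\le0}))<\eta$ for some Borel $g$. It is open by
Lemma~\ref{t:compact}. It is dense by Proposition~\ref{t:dense}, applied with
$\epsy=\min(\eta/3,r^{-3})$ and $r\to\infty$. By Baire's theorem, $\bigcap_jO_{1/j}$ is
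a dense $G_\delta$ subset of the nonempty compact space $\clJ$.

Under any $\lambda$ in this set, $X(0)$ is a limit in probability of functions of
$Y_{\le0}$. So $X(0)=g(Y_{\le0})$ a.s.\ for some Borel $g$, and by stationarity
$X(t)=g(Y_{\le t})$ for all $t$. The copy property is part of the definition of $\clJ$.
This proves (i). Under the assumptions of (ii), the same argument applies with the
processes exchanged, and the two dense $G_\delta$ sets intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wiener}]
Clearly (ii) implies (i). Theorem~\ref{t:iso}(i), with $\bfY$ i.i.d.\ uniform, shows that
(i) implies (iii).

Assume (iii). Let $\bfN',\bfN''$ be i.i.d.\ uniform sequences which are independent for
$t\le0$ and share the same fresh values for $t\ge1$. Then $X'(t)=g(N'_{\le t})$ and
$X''(t)=g(N''_{\le t})$ form a co-adapted coupling in the joint filtration of the noises.
Given $\eta>0$, choose $r$ and a map $g_r$ depending only on the last $r$ coordinates,
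with $\Expect\,d(g(N_{\le0}),g_r(N_{\le0}))<\eta$. Then $\Expect\,d(X'(t),X''(t))<2\eta$
for $t\ge r$, which proves (ii).

An i.i.d.\ uniform sequence is diffuse and has $\Delta_1=0$. So if $\bfX$ is diffuse and
(i) holds, Theorem~\ref{t:iso}(ii) gives \eqref{e:wiener}. Conversely, under
\eqref{e:wiener} the two processes have the same filtration, so (iii) holds. Moreover
$N(1)$ is a function of $(X_{\le0},X(1))$ whose conditional law given $X_{\le0}$ is
uniform. Hence the conditional law of $X(1)$ has no atoms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t:cor}]
In each case we verify condition (ii) of Theorem~\ref{t:wiener}. Under (A1)--(A4), if
$\pi(A)>0$ then two independent copies of the chain, or of a skeleton, enter $A\times A$
almost surely from any initial pair. Indeed, by convergence in total variation the
probability is at least $\pi(A)^2$ from every initial pair, and so it equals one by
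L\'evy's zero-one law.

(i) By (A2), a small ball $A$ around a point of the support of $\pi$ satisfies
$P^{t_0}(x,\cdot)\ge\nu$ for all $x\in A$, with $\nu\ne0$. So
$P^m(x,\cdot)\ge\nu P^{m-t_0}$ on $A$. Run the skeletons independently off $A\times A$,
use this common component on $A\times A$, and keep them together once they meet. They
meet almost surely. The kernel $P^{m-t_0}P^{t_0}$ has a density, so the skeleton is diffuse.

(ii) By the subadditive ergodic theorem and monotone convergence, there are $m\ge1$ and
$c>0$ with $\Expect_\pi\log(\|\Sens(m)\|+c)<0$. The $m$-step Jacobians have a common
modulus of continuity. So, for some deterministic $\eta>0$,
\[
|X^x(m)-X^y(m)|\le(\|\Sens(m)\|+c)\,|x-y|\qquad\text{whenever }|x-y|\le\eta,
\]
where $\Sens(m)$ is evaluated at $x$. Let $G_j$ be the product of these factors over the
first $j$ blocks of length $m$ along the path from $x$. By the ergodic theorem, $G_j\to0$
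a.s., for $\pi$-a.e.\ $x$. Hence there are $M\ge1$ and a set $A$ of such points, with
$\pi(A)>0$ and diameter at most $\eta/M$, on which $\Prob_x\{\sup_jG_j\le M\}\ge\frac12$.
Run the copies independently until they enter $A\times A$. Then use common noise until the
product $G_j$, started at that time, exceeds $M$, and if it does, begin again. Each attempt
lasts forever with probability at least $\frac12$, and in that case the distance tends to zero.

(iii) Optimal couplings can be selected measurably in $(x,y)$
\cite[Corollary~5.22]{Villani}. Using them at every step gives
$\Expect[\rho(X'(t),X''(t))\mid\clF_0]\le\theta^t\rho(X'(0),X''(0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
If (ii) holds, then $v=1+\rho(\cdot,0)$ satisfies (B2) by the triangle inequality.

Assume (B2), and put $R=4b/(1-\kappa)$. Lemma~\ref{t:walls} gives a smooth realization such
that $a(\cdot,N)$ is constant on $\{v\le R\}$ with probability at least $\alpha>0$, and,
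\[
\Expect\big[\|\nabla_xa(x,N)\|^q\,v(a(x,N))\big]\le\epsy,\qquad x\in\RL^\ell.
\]
Since $v\ge1$, the first bound in \eqref{e:rates} follows by the chain rule and conditioning.

For the second we use the weighted discrete distance of \cite{HM11}. Let $\beta=\alpha/(4b)$,
$w=v(x)+v(y)$ and $\Phi(x,y)=(1+\beta w)\mathbb{I}\{x\ne y\}$. For $x\ne y$,
\[
\Expect\,\Phi(a(x,N),a(y,N))\le
\begin{cases}
1-\alpha/2+\kappa\beta w,&w\le R,\\
1+\frac12(1+\kappa)\beta w,&w>R.
\end{cases}
\]
Both expressions are at most $\varrho\,\Phi(x,y)$ for a constant $\varrho<1$. Hence
$\Expect\,\Phi(X^x(t),X^y(t))\le\varrho^t\Phi(x,y)$, which completes \eqref{e:rates}.

Finally, fix $\theta\in(\varrho,1)$ and define,
\[
\rho_0(x,y)=\min(1,|x-y|)+\big|\sqrt{v(x)}-\sqrt{v(y)}\big|,\qquad
\rho(x,y)=\sum_{t\ge0}\theta^{-t}\,\Expect\,\rho_0(X^x(t),X^y(t)).
\]
As $\rho_0$ is at most a constant multiple of $\Phi$, so is $\rho$, and the series converges
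locally uniformly. Each term is continuous, because the integrand is continuous in $(x,y)$ and
locally bounded in $L_2$. Thus $\rho$ is a continuous metric that dominates the proper metric
$\rho_0$, so it is proper. By the Markov property,
$\Expect\,\rho(a(x,N),a(y,N))=\theta(\rho-\rho_0)(x,y)$. Also
$\Expect\,\rho(a(0,N),0)<\infty$, because $Pv(0)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:first}]
The assumptions hold with $t_0=1$ and $V=W=1+x^2/4$. Let $a$ be any $C^1$ realization, and put
$h_t(x)=\Expect_x|\Sens(t)|$, so that
$h_{t+1}(x)=\Expect[|\partial_xa(x,N)|\,h_t(a(x,N))]$. Take a bounded Borel function $f$ that
vanishes off $[0,1]$, with $0\le f\le h_t$, and let $F(y)=\int_{-\infty}^yf$. Let
$x_0<\cdots<x_k$ be the points of $[0,1]$ at which $|\cos Lx|=1$. With $G$ standard Gaussian,
\begin{align*}
\int_{x_{i-1}}^{x_i}h_{t+1}
&\ge\Expect\,|F(a(x_i,N))-F(a(x_{i-1},N))|\ge|PF(x_i)-PF(x_{i-1})|\\
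&=\int f(y)\,\Prob\{|G-y|<1\}\,dy\ge c\int f,
\end{align*}
where $c=\Prob\{0<G<2\}$. Summing over $i$ and letting $f$ increase to $h_t$ on $[0,1]$ gives
$\int_0^1h_{t+1}\ge ck\int_0^1h_t$. For large $L$ we have $ck\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chaos}]
Write $e_\vartheta=(\cos\vartheta,\sin\vartheta)$. Let $c_0$ be the constant of
Lemma~\ref{t:circle}, and let $F_0,\ldots,F_m$ be the diffeomorphisms given by
Lemma~\ref{t:shear} for $\eta=1/(2c_0)$. Fix \emph{distinct} radii $r_0,\ldots,r_m\in[1,2]$.
The chain is,
\begin{equation}
X(t+1)=F_{J}(X(t))+r_{J}\,e_{\Theta},
\label{e:example}
\end{equation}
where at each step $J$ is uniform on $\{0,\ldots,m\}$ and $\Theta$ is an independent uniform
angle. Thus $P(x,\cdot)$ has no atoms and is carried by $m+1$ circles.

We first check the assumptions. By \eqref{e:shear}, the recursion has the form \eqref{e:model}
with,
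\[
a(x,n)=\tfrac12\big[x+\sin(n_1)\sin(L\,e_{n_2}\!\cdot x+n_3)\,e_{n_2}^\perp\big]+(n_4,n_5),
\qquad n\in\RL^5,
\]
so (A1) holds. Since $|X(t+1)|\le\frac12|X(t)|+\frac52$, assumption (A4) holds with
$V=W=1+|x|^2$. The choice $J=0$, $\Theta=0$ gives the contraction $x\mapsto x/2+r_0e_0$, so by
continuity in $\Theta$ its fixed point satisfies (A3).

For (A2), note that averaging over circles of radius $r$ is a Fourier multiplier whose symbol, a
Bessel function, is $O((1+|\xi|)^{-1/2})$. It therefore maps the Sobolev space $H^s(\RL^2)$
boundedly into $H^{s+1/2}(\RL^2)$. Composition with $F_j$ is bounded on every $H^s$, by the
chain rule, duality and interpolation. Hence $P^{10}$ is bounded from $H^{-5/2}$ to $H^{5/2}$.
The Dirac mass $\delta_y$ is a $C^1$ function of $y$ with values in $H^{-5/2}$, because
$\int|\xi|^2(1+|\xi|^2)^{-5/2}d\xi<\infty$. So
$p_{10}(x,y)=\langle\delta_x,P^{10}\delta_y\rangle$ is $C^1$. Writing a test function as
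$f=\int f(y)\delta_y\,dy$ shows that $p_{10}$ is the density of $P^{10}$.

Now let $(Y,Y')$ be \emph{any} coupling of $P(x,\cdot)$ and $P(x',\cdot)$, where $x\ne x'$.
Almost surely $Y'$ lies on one of the circles $\Sigma_i$ with center $F_i(x')$ and radius $r_i$,
so,
\[
|Y-Y'|^{-1/4}\le\sum_{i=0}^m\operatorname{dist}(Y,\Sigma_i)^{-1/4}.
\]
The right side depends on $Y$ alone, so we may compute its mean from \eqref{e:example}. Given
$J=j$, Lemma~\ref{t:circle} bounds the mean of each term with $i\ne j$ by a constant, since the
radii differ. It bounds the mean of the term $i=j$ by $1+c_0|F_j(x)-F_j(x')|^{-1/4}$. Averaging
over $j$ and using Lemma~\ref{t:shear},
\begin{equation}
\Expect\,|Y-Y'|^{-1/4}\le\tfrac12|x-x'|^{-1/4}+b_0,
\label{e:repel}
\end{equation}
with $b_0$ independent of $x$, $x'$ and the coupling. Iterating proves (i).

For (ii), let $a$ be any $C^1$ realization, and apply \eqref{e:repel} to $Y=a(x,N)$ and
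$Y'=a(x+h\xi,N)$, with $\xi\ne0$. Multiply by $h^{1/4}$ and let $h\downarrow0$. Fatou's lemma gives
$\Expect_x|\Sens(1)\xi|^{-1/4}\le\frac12|\xi|^{-1/4}$ for all $x$. So
$2^t|\Sens(t)\xi|^{-1/4}$ is a nonnegative supermartingale. It is almost surely bounded, and (ii)
follows.

Since $\pi$ has a density, independent stationary initial states differ almost surely. By (i),
every co-adapted coupling then satisfies
$\limsup_t\Prob\{|X'(t)-X''(t)|\le u\}\le2b_0u^{1/4}$ for all $u>0$. So condition (ii) of
Theorem~\ref{t:wiener} fails, which proves (iii).
\end{proof}

\appendix
\section{Appendix}

\subsection{Measurability}

\begin{lemma}
\label{t:meas}
Let all spaces below be Polish.
\begin{enumerate}
\item If $\haK(w;\cdot)$ is a Borel probability kernel into ${\sf E}_1\times{\sf E}_2$, there is
a Borel map $\Psi$ such that, for every $w$, the pair $(\xi,\Psi(w,\xi,U))$ has law
$\haK(w;\cdot)$ whenever $\xi$ has the first marginal of $\haK(w;\cdot)$ as its law and $U$ is an
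independent uniform variable.
\item If $\xi_k\to\xi$ in probability and all these variables have the same law, then
$h(\xi_k)\to h(\xi)$ in probability for every Borel map $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Disintegrate $\haK(w;\cdot)$ with respect to its first coordinate, measurably in $w$
\cite{Kallenberg}. Identify ${\sf E}_2$ with a Borel subset of $[0,1]$, and take for $\Psi$ the
quantile function of the conditional law.

(ii) By Lusin's theorem, for each $\eta>0$ the map $h$ is uniformly continuous on a compact set of
probability at least $1-\eta$. Both $\xi_k$ and $\xi$ lie in this set with probability at least
$1-2\eta$.
\end{proof}

\subsection{Smooth realizations}

The random map in the next lemma is constant except on thin layers. A layer of probability
$\delta$ carries a derivative of order $1/\delta$, and so contributes about $\delta^{1-q}$ to the
$q$th moment. The mass used by the layers has to be accounted for exactly.

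\begin{lemma}
\label{t:walls}
Assume {\em (B1)}. Let $v\ge1$ be continuous, let $D$ be compact, and let $q\in(0,1)$, $\epsy>0$.
Then $P$ has a realization with $a\in C^\infty(\RL^\ell\times\RL^{\ell+1};\RL^\ell)$, such that
$a(\cdot,N)$ is constant on $D$ with positive probability, and
$\Expect[\|\nabla_xa(x,N)\|^qv(a(x,N))]\le\epsy$ for all $x$.
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported $\phi\ge0$ with $\sum_{k\in\IN^\ell}\phi(y-k)=1$. It is a
probability density; let $Z$ have this density. For $\omega=(c,h)\in\RL^\ell\times(0,\infty)$ write
$\omega[z]=c+hz$, and let $\phi_\omega$ be the density of $\omega[Z]$. Fix also a smooth function
$\chi\colon\RL\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

Given a sequence $\omega_0,\omega_1,\ldots$\,, define for $i\ge1$,
\begin{gather*}
\omega_i^u=\omega_{i-1}+\chi(u)(\omega_i-\omega_{i-1}),\qquad
\psi_i=\int_0^1\phi_{\omega_i^u}\,du,\\
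M_i=\sup_{u\in[0,1],\ z\in\operatorname{supp}\phi}
|\chi'(u)|^q\,\big|\omega_i[z]-\omega_{i-1}[z]\big|^q\,v(\omega_i^u[z]).
\end{gather*}
The density $\psi_i$ is continuous with compact support, and $M_i$ is finite. We claim that the
sequence can be chosen, together with smooth functions $w_i\ge0$ for $i\ge0$ and $\delta_i>0$ for
$i\ge1$, so that $w_0>0$ on $D$ and,
\begin{gather}
p(x,y)=\sum_{i\ge0}w_i(x)\phi_{\omega_i}(y)+\sum_{i\ge1}\delta_i(x)\psi_i(y),
\label{e:decomp}\\
M_i\,\delta_i^{1-q}\big(|\nabla s_i|+|\nabla\delta_i|\big)^q\le2^{-i}\epsy,
\qquad\text{where}\quad s_i:=\sum_{0\le j<i}w_j+\sum_{1\le j<i}\delta_j .
\label{e:thin}
\end{gather}

Start with $\omega_0=(0,1)$ and a compactly supported $w_0$, positive on $D$ and so small that
$w_0(x)\phi(y)\le p(x,y)/2$. Then proceed in stages $n=1,2,\ldots$\,. At the start of stage $n$, let
$r(x,y)$ be $p(x,y)$ minus the finitely many terms of \eqref{e:decomp} chosen so far. Inductively it
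is continuous and strictly positive. Let $B_n$ be the closed ball of radius $n$ in $\RL^{2\ell}$, and
put,
\[
r_h(x,y)=\tfrac58\sum_{j,k}r(hj,hk)\,\phi(x/h-j)\,\phi(y/h-k),
\]
where the sum is over the finitely many $j,k\in\IN^\ell$ whose term does not vanish identically on
$B_n$. Since $\log r$ is uniformly continuous on $B_{n+1}$, for small $h$ we have $r_h\le\frac34r$
everywhere and $r_h\ge\frac12r$ on $B_n$. Each term of $r_h$ has the form $w(x)\phi_\omega(y)$. Append
these terms to the list of pairs $(w_i,\omega_i)$.

Next choose the functions $\delta_i$ for the new indices, in increasing order of $i$. When $\delta_i$
is chosen, $s_i$, $\psi_i$ and $M_i$ are already fixed. Every positive continuous function dominates a
positive smooth function with gradient of norm at most one; take $\sum_kc_k\phi(\cdot-k)$ with small
$c_k>0$. So we can satisfy \eqref{e:thin} and make the new terms $\delta_i(x)\psi_i(y)$ sum to at most
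$r/8$. The new remainder lies between $r/8$ and $r$, and it is at most $r/2$ on $B_n$. The remainders
therefore tend to zero pointwise, which proves the claim.

Integrating \eqref{e:decomp} over $y$ shows that $s_i\uparrow1$. The convergence is locally uniform by
Dini's theorem. Hence the sum in
\[
a(x,(u,z))=\omega_0[z]+\sum_{i\ge1}\chi\Big(\frac{u-s_i(x)}{\delta_i(x)}\Big)
\big(\omega_i[z]-\omega_{i-1}[z]\big)
\]
is locally finite on $\RL^\ell\times(0,1)\times\RL^\ell$, and $a$ is smooth there. Take $N=(U,Z)$, with
$U$ uniform and independent of $Z$.

If $U<s_1(x)=w_0(x)$ then $a(x,N)=\omega_0[Z]$. If $U=s_i(x)+u\delta_i(x)$ with $0\le u\le1$, then
$a(x,N)=\omega_i^u[Z]$. On the interval of length $w_i(x)$ that follows, $a(x,N)=\omega_i[Z]$. So
$a(x,N)$ has density \eqref{e:decomp}. The map is constant on $D$ when $U<\min_Dw_0$. Its derivative in
$x$ vanishes unless $U$ lies in one of the intervals $[s_i(x),s_i(x)+\delta_i(x)]$. By the chain rule,
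the $i$th interval contributes at most the left side of \eqref{e:thin} to
$\Expect[\|\nabla_xa\|^qv(a)]$. Summing over $i$ gives the bound. Finally, reparametrize $u$ by a
diffeomorphism from $\RL$ onto $(0,1)$.
\end{proof}

\subsection{Circles and shears}

\begin{lemma}
\label{t:circle}
Let $c,c'\in\RL^2$, $z=|c-c'|$ and $r,r'\in[1,2]$. Let $D$ be the distance from $c+re_\Theta$ to the
circle with center $c'$ and radius $r'$, where $\Theta$ is a uniform angle. For an absolute constant
$c_0$,
\[
\Expect\,D^{-1/4}\le1+c_0\big(|z^2+r^2-r'^2|+z\big)^{-1/4}.
\]
In particular, for fixed $r\ne r'$ the mean is bounded uniformly in $c,c'$.
\end{lemma}

\begin{proof}
For a uniform angle $\Theta'$ we have $|c-c'+re_\Theta|^2-r'^2=\alpha+\beta\cos\Theta'$, with
$\alpha=z^2+r^2-r'^2$ and $\beta=2rz$. If $D\le1$ then $|c-c'+re_\Theta|+r'\le5$. Hence, in all cases,
\[
D^{-1/4}\le1+5^{1/4}|\alpha+\beta\cos\Theta'|^{-1/4}.
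\]
By homogeneity it remains to bound $\Expect|\alpha+\beta\cos\Theta'|^{-1/4}$ uniformly over
$|\alpha|+|\beta|=1$. If $|\beta|\le\frac13$, then $|\alpha+\beta\cos\Theta'|\ge\frac13$. Otherwise the
event $|\alpha+\beta\cos\Theta'|\le u$ confines $\cos\Theta'$ to an interval of length at most $6u$. This
has probability $O(\sqrt u)$, which suffices.
\end{proof}

\begin{lemma}
\label{t:shear}
For each $\eta>0$ there are $L,C<\infty$ and maps $F_0,\ldots,F_m$, with $F_0(x)=x/2$ and the others of
the form,
\begin{equation}
F_{\vartheta,\varphi}(x)=\tfrac12\big[x+\sin(L\,e_\vartheta\cdot x+\varphi)\,e_\vartheta^\perp\big],
\label{e:shear}
\end{equation}
such that for all $x\ne x'$,
\[
\frac1{m+1}\sum_{j=0}^m|F_j(x)-F_j(x')|^{-1/4}\le\eta\,|x-x'|^{-1/4}+C.
\]
These maps are diffeomorphisms of $\RL^2$ with constant Jacobian determinant. They and their inverses
have bounded derivatives of every positive order.
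\end{lemma}

\begin{proof}
The inverse of \eqref{e:shear} is
$y\mapsto2y-\sin(2L\,e_\vartheta\cdot y+\varphi)e_\vartheta^\perp$, and the determinant is $\frac14$.
This gives the last two assertions.

For a unit vector $\xi=\cos\alpha\,e_\vartheta+\sin\alpha\,e_\vartheta^\perp$, and with
$\beta=L\,e_\vartheta\cdot x+\varphi$, the Jacobian matrix satisfies,
\[
|DF_{\vartheta,\varphi}(x)\xi|^{-1/4}=G_L(\alpha,\beta)
:=2^{1/4}\big[\cos^2\alpha+(\sin\alpha+L\cos\alpha\cos\beta)^2\big]^{-1/8}.
\]
The function $G_L$ is continuous on the torus. It is dominated by the integrable function
$2^{1/4}|\cos\alpha|^{-1/4}$, and it tends to zero a.e.\ as $L\to\infty$. Fix $L$ so that its mean is less
than $\eta/4$.

Let $\vartheta$ and $\varphi$ each range over $k$ equally spaced angles, giving $m=k^2$ maps. The average
of $|DF_{\vartheta,\varphi}(x)\xi|^{-1/4}$, first over $\varphi$ and then over $\vartheta$, is an iterated
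Riemann sum for the mean of $G_L$. By uniform continuity it converges as $k\to\infty$, uniformly in $x$
and $\xi$. The weight of $F_0$ tends to zero. So for large $k$,
\[
\frac1{m+1}\sum_{j=0}^m|DF_j(x)\xi|^{-1/4}\le\frac\eta2\,|\xi|^{-1/4},\qquad x\in\RL^2,\ \xi\ne0.
\]
The matrices $DF_j(x)$ are Lipschitz in $x$ and have bounded inverses. Hence there is $c>0$ such that
$|F_j(x)-F_j(x')|\ge\frac12|DF_j(x)(x-x')|$ whenever $|x-x'|\le c$, which gives the inequality for these
pairs. For $|x-x'|>c$ its left side is bounded, because the inverse maps are Lipschitz.
\end{proof}

\end{document}
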